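\documentclass[12pt]{amsart}
\usepackage[headings]{fullpage}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\def\BP{\mathbb P}
\def\BC{\mathbb C}
\def\BR{\mathbb R}
\def\BZ{\mathbb Z}
\def\SL{\mathrm{SL}}
\def\PSL{\mathrm{PSL}}
\def\la{\langle}
\def\ra{\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[Smooth models for double twist links]{A short proof of the smooth model theorem for character varieties of double twist links}
\author{Claude}
\date{Autonomous unpublished manuscript}

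\begin{abstract}
Petersen and Tran found natural and smooth models for the $\SL_2(\BC)$ character varieties of the two component double twist links $J(k,l)$, counted their irreducible components, and identified the canonical one. We give a short proof of these results. The natural model is read off from one identity of $2\times 2$ matrices. Smoothness rests on one formula for the ratio $l/k$ at a singular point, which takes the place of separate $p$-adic and absolute value estimates. The canonical component is located without Dehn filling.
\end{abstract}

\thanks{2020 {\em Mathematics Classification:} Primary 57K31. Secondary 57K10, 14H50.\\
{\em Key words and phrases: character variety, double twist link, Chebyshev polynomial, critical value.}}

\maketitle

\section{Introduction}

Let $M$ be a cusped orientable hyperbolic 3-manifold of finite volume. The characters of representations $\pi_1(M)\to\SL_2(\BC)$ form an affine algebraic set $X(M)$, which has been a standard source of topological information about $M$ since the work of Culler and Shalen \cite{CS}. An irreducible component of $X(M)$ is {\em canonical} if it contains the character of a discrete faithful representation. Equations for $X(M)$ can be obtained from a presentation of $\pi_1(M)$. It is usually much harder to find the components and to decide which are canonical.

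This paper concerns the double twist links $J(k,l)$, the two-bridge links built from two twist regions with $k$ and $l$ half twists. Throughout,
\[ k=2m+1,\qquad l=2n+1,\qquad |k|,|l|>1, \]
so that $J(k,l)$ is a hyperbolic link with two components. Write $\pi_1(k,l)$ for its group, $X_{irr}(k,l)$ for the Zariski closure of the set of irreducible characters, and $X_0(k,l)$ for a canonical component. We give a new proof of the following two theorems of Petersen and Tran \cite[Theorems 1.1 and 1.2]{PT}. With the Chebyshev polynomials $S_j$ of Definition~\ref{def:cheb}, put
\[ F(t,z)=S_n(t)S_{m-1}(z)-S_{n-1}(t)S_m(z). \]
The first theorem gives the natural model.

\begin{theorem}\label{thm:natural}
Let $a,b$ be the generators in \eqref{eq:pres}, and use the coordinates $x=\chi(a)$, $y=\chi(b)$, $z=\chi(ab^{-1})$. The reducible characters of $\pi_1(k,l)$ form the surface $xyz+4-x^2-y^2-z^2=0$ in $\BC^3$. The set $X_{irr}(k,l)$ is the surface $F(t,z)=0$, where $p=S_m(z)$, $q=S_{m-1}(z)$ and
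\begin{equation}\label{eq:t}
t=(px-qy)(py-qx)-z(p^2+q^2)+4pq.
\end{equation}
\end{theorem}

The second, which is the main theorem, gives the smooth model. Treating $t$ as an independent variable, let $C(k,l)\subset\BC^2(t,z)$ be the curve $F(t,z)=0$. A bar over a curve denotes its closure in $\BP^1(t)\times\BP^1(z)$.

\begin{theorem}\label{thm:main}
The set $X_{irr}(k,l)$ is birational to $C(k,l)\times\BC$. Moreover:

a) If $k\ne l$, then $\overline C(k,l)$ is smooth and irreducible, and $X_0(k,l)=X_{irr}(k,l)$.

b) If $k=l=\pm3$, then $C(l,l)$ is the line $t=z$, and $X_0(l,l)=X_{irr}(l,l)$.

c) If $k=l$ and $|l|>3$, then $C(l,l)$ has exactly two components: the line $C_0(l,l)=\{t=z\}$ and its scheme-theoretic complement $C_1(l,l)$. Each has smooth irreducible closure. Correspondingly $X_{irr}(l,l)$ has exactly two components. The canonical one, $X_0(l,l)$, is birational to $C_0(l,l)\times\BC$, and the other, $X_1(l,l)$, is birational to $C_1(l,l)\times\BC$.
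\end{theorem}

The heart of the matter is smoothness. As in \cite{MPL,PT}, we write the curve as $h_n(t)=h_m(z)$ with $h_j=S_j/S_{j-1}$, so that a singular point $(t_0,z_0)$ is a pair of critical points with the same critical value. In \cite{PT} such pairs are handled by three separate arguments: an estimate of $|h_j|$ at critical points when $kl<0$, reduction modulo primes and valuations on number fields when $kl>0$ and $k\neq l$, and a further computation when $k=l$. We show instead that every such pair satisfies
\[ \frac lk=1+(t_0-z_0)\,S_n(t_0)\,S_{n-1}(t_0). \]
The right side is an algebraic integer, so $k$ divides $l$, and by symmetry $l=\pm k$. For $l=k$ the formula says that $t_0=z_0$. For $l=-k$ it says that four numbers in one open half-plane add up to zero, which is absurd.

The remaining steps also become shorter. Theorem~\ref{thm:natural} comes from the matrix identity \eqref{eq:matrix}, with no appeal to a general theorem on character rings of one-relator groups. Evaluation at the point $(0,0,2)$ does most of the work of showing that the change of variables loses no component. The canonical component is found using Mostow--Prasad rigidity alone, without Thurston's Dehn surgery theorem.

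\begin{remark}
The formulas of \cite{PT} for the genus and the degree of irrationality are consequences of Theorem~\ref{thm:main}, and we recall them in Section~\ref{sec:inv}. That paper also desingularizes the natural model for the subfamily $J(3,2m+1)$. This is a separate computation, which we do not revisit.
\end{remark}

\section{Character Varieties}\label{sec:char}

The character of a representation $\rho$ is the function $\chi_\rho(\gamma)=\tr\rho(\gamma)$. We use two standard facts about characters.

The first is the theorem of Fricke and Vogt (see \cite{Go}). The character of a representation $a\mapsto A$, $b\mapsto B$ of the free group $\la a,b\ra$ is determined by $(x,y,z)=(\tr A,\tr B,\tr AB^{-1})$, and every point of $\BC^3$ occurs. The representation is reducible exactly when
\[ \kappa=xyz+4-x^2-y^2-z^2 \]
vanishes, and in that case a pair of diagonal matrices has the same character.

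The second is Mostow--Prasad rigidity \cite{Pr,Th}. For $M$ as in the introduction, the discrete faithful representations $\rho:\pi_1(M)\to\SL_2(\BC)$ are the lifts of the holonomy representations of the complete structure. They exist \cite{CS}, they are irreducible, and they give trace $\pm2$ to peripheral elements. If $\tau$ is an automorphism of $\pi_1(M)$, then the projections of $\rho$ and $\rho\circ\tau$ to $\PSL_2(\BC)$ are conjugate by an isometry of $\mathbb H^3$, which may reverse orientation. Hence there is a homomorphism $\varepsilon:\pi_1(M)\to\{\pm1\}$ such that
\begin{equation}\label{eq:mostow}
\chi_\rho\circ\tau=\varepsilon\,\chi_\rho\qquad\text{or}\qquad\chi_\rho\circ\tau=\varepsilon\,\overline{\chi_\rho}.
\end{equation}

The use of a smooth model in $\BP^1\times\BP^1$, and its study through critical values, is due to Macasieb, Petersen and van Luijk \cite{MPL}, who treated the double twist knots. Petersen and Tran \cite{PT} adapted the method to links, and we keep their framework. In particular the coordinates $u,v$ below, the identity in Lemma~\ref{lem:cheb}(c), and the observation that critical points are algebraic integers all appear in \cite{PT}; we prove them again here. Locating the canonical component by a symmetry goes back to Ohtsuki \cite{Oh}, and is done in both \cite{MPL} and \cite{PT}. Tran \cite{Tr} later rederived the natural model by computing the entries of Riley's matrices, and Tran and Yadav \cite{TY} described a projective model of $X_0(l,l)$. We are not aware of an earlier alternative proof of Theorem~\ref{thm:main}.

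\section{Double Twist Links}\label{sec:links}

By \cite{MPL}, the link group is
\begin{equation}\label{eq:pres}
\pi_1(k,l)=\la a,b\mid aw^nb=w^{n+1}\ra,\qquad w=(ab^{-1})^mab(a^{-1}b)^m,
\end{equation}
where $a$ and $b$ are meridians. Put $g=ab^{-1}$. Since $b(a^{-1}b)^m=g^{-m}b$, we have
\begin{equation}\label{eq:w}
w=g^mag^{-m}b.
\end{equation}

\begin{definition}\label{def:cheb}
For $j\in\BZ$ define polynomials $S_j(\omega)$ and $K_j(t,z)$ by
\[ S_{-1}=0,\quad S_0=1,\quad S_{j+1}=\omega S_j-S_{j-1};\qquad K_0=0,\quad K_{j+1}=K_j+S_j(t)S_j(z). \]
Let $\Delta_j(\omega)=K_j(\omega,\omega)$ and $d_j=\lfloor |2j+1|/2\rfloor$.
\end{definition}

For $j\ge0$ the polynomial $S_j\in\BZ[\omega]$ is monic of degree $j$. For all $j$ we have $S_{-j-2}=-S_j$ and $S_j(\pm2)=(\pm1)^j(j+1)$. In particular,
\begin{equation}\label{eq:K}
K_j(t,z)=\sgn(2j+1)\sum_{i=0}^{d_j-1}S_i(t)S_i(z).
\end{equation}
Part (b) of the next lemma is the Christoffel--Darboux formula \cite[\S3.2]{Sz}.

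\begin{lemma}\label{lem:cheb}
For every integer $j$,

a) $S_j^2-\omega S_jS_{j-1}+S_{j-1}^2=1$,

b) $S_j(t)S_{j-1}(z)-S_{j-1}(t)S_j(z)=(t-z)K_j(t,z)$,

c) $S_j^2-S_{j-1}^2-(2j+1)=(\omega^2-4)\Delta_j$.
\end{lemma}

\begin{proof}
All three hold for $j=0$. Replace $j$ by $j+1$ and use the recurrence. The left side of (a) is unchanged, and that of (b) changes by $(t-z)S_j(t)S_j(z)$. The left side of (c) changes by
\[ S_{j+1}^2-2S_j^2+S_{j-1}^2-2=(\omega^2-4)S_j^2+2(S_j^2-\omega S_jS_{j-1}+S_{j-1}^2-1)=(\omega^2-4)S_j^2. \]
The right sides change by the same amounts, so we may induct in both directions.
\end{proof}

From now on $p=S_m(z)$ and $q=S_{m-1}(z)$. By Lemma~\ref{lem:cheb}(a) they have no common zero. If $Y\in\SL_2(\BC)$ has trace $s$, the Cayley--Hamilton theorem and induction give
\begin{equation}\label{eq:CH}
Y^j=S_j(s)I-S_{j-1}(s)Y^{-1}=S_{j-1}(s)Y-S_{j-2}(s)I\qquad(j\in\BZ).
\end{equation}
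This is a familiar device for link groups (see \cite{Ch,Tr}). We apply it to the relation in \eqref{eq:pres} as it stands.

\begin{proposition}\label{prop:matrix}
Let $A,B\in\SL_2(\BC)$ have trace coordinates $(x,y,z)$, and put $G=AB^{-1}$ and $W=G^mAG^{-m}B$. Then $t=\tr W$ is given by \eqref{eq:t}, and
\begin{equation}\label{eq:matrix}
AW^nB-W^{n+1}=F(t,z)\,(AG-GA)\,G^{-m}B.
\end{equation}
\end{proposition}

\begin{proof}
By \eqref{eq:CH}, $G^mA=pA-qB$ and $G^{-m}B=pB-qA$. Multiplying and taking traces,
\begin{equation}\label{eq:t2}
t=(p^2+q^2)(xy-z)-pq\,(x^2+y^2-4),
\end{equation}
which is \eqref{eq:t} expanded. Next let $N=AG-GA$. From \eqref{eq:CH} and $A^{-1}=xI-A$ we get
\[ AG^j-G^jA=G^jA^{-1}-A^{-1}G^j=S_{j-1}(z)N. \]
Since $A^{-1}GB=I$, it follows that
\begin{align*}
AB-W&=(AG^m-G^mA)\,G^{-m}B=q\,NG^{-m}B,\\
AW^{-1}B-I&=(G^{m+1}A^{-1}-A^{-1}G^{m+1})\,G^{-m}B=p\,NG^{-m}B.
\end{align*}
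Finally, $AW^nB-W^{n+1}=S_n(t)(AB-W)-S_{n-1}(t)(AW^{-1}B-I)$ by \eqref{eq:CH}.
\end{proof}

\begin{definition}
Let $V(k,l)\subset\BC^3(x,y,z)$ be the zero set of $F(t,z)$, with $t$ given by \eqref{eq:t}. Put $u=px-qy$ and $v=py-qx$.
\end{definition}

\begin{lemma}\label{lem:comp}
No component of $V(k,l)$ lies in $\{\kappa=0\}$, in $\{v=0\}$, or in a plane $\{z=z_0\}$. No component of $C(k,l)$ is a line $\{z=z_0\}$.
\end{lemma}

\begin{proof}
The polynomial $\kappa$ is irreducible, since $-\kappa$ is a monic quadratic in $z$ whose discriminant $(x^2-4)(y^2-4)$ is not a square. So is $v$, since $p$ and $q$ are coprime. Every component of $V(k,l)$ has dimension at least two, so it suffices to find, on each of the three surfaces, a point outside $V(k,l)$.

The point $(0,0,2)$ lies on the first two. There $t=-2(p-q)^2=-2$, and
\[ F(-2,2)=(-1)^n\big((n+1)m+n(m+1)\big)=(-1)^n(kl-1)/2\ne0. \]
For the plane, note that $F(\,\cdot\,,z_0)$ is not the zero polynomial, because $S_n$ and $S_{n-1}$ are nonzero of different degrees and $(p,q)\ne(0,0)$. This already proves the last assertion. On the plane, $u$ and $v$ are nonzero linear forms, so $t=uv+\text{constant}$ takes every value. It therefore takes a value with $F(t,z_0)\ne0$.
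\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:natural}]
By \eqref{eq:matrix}, a pair $(A,B)$ defines a representation of $\pi_1(k,l)$ if and only if $A$ and $B$ commute or $F(t,z)=0$. Diagonal matrices commute, so the reducible characters fill out $\{\kappa=0\}$. An irreducible pair does not commute, so the irreducible characters form $V(k,l)\setminus\{\kappa=0\}$. This set is dense in $V(k,l)$ by Lemma~\ref{lem:comp}.
\end{proof}

\section{The structure of $V(k,l)$}\label{sec:bir}

One change of variables turns $t$ into a coordinate.

\begin{proposition}\label{prop:bir}
The map $(x,y,z)\mapsto(t,z,v)$ restricts to an isomorphism between dense open subsets of $V(k,l)$ and $C(k,l)\times\BC$. In particular it induces a bijection between their components, and corresponding components are birational.
\end{proposition}

\begin{proof}
The map is an isomorphism between the subsets of $\BC^3(x,y,z)$ and $\BC^3(t,z,v)$ on which $v(p^2-q^2)\ne0$. Its inverse is given by
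\[ u=\frac{t+z(p^2+q^2)-4pq}{v},\qquad x=\frac{pu+qv}{p^2-q^2},\qquad y=\frac{qu+pv}{p^2-q^2}. \]
Both surfaces are defined by $F(t,z)=0$. The polynomial $p^2-q^2\in\BZ[z]$ is not zero, as it equals $k$ at $z=2$. So by Lemma~\ref{lem:comp}, $v(p^2-q^2)$ does not vanish identically on any component of either surface.
\end{proof}

\section{Smoothness and Irreducibility of $C(k,l)$}\label{sec:smooth}

We first study the critical points of the maps $h_j$, then deduce smoothness and irreducibility, and finally locate the canonical component.

\begin{definition}
For $j\ne0,-1$ let $h_j=S_j/S_{j-1}$, regarded as a map $\BP^1\to\BP^1$.
\end{definition}

The numerator and denominator are coprime, and their degrees differ by one. So $h_j$ has degree $d_j\geq 1$ and is unramified at $\infty$. Differentiating Lemma~\ref{lem:cheb}(b) in $t$ and setting $t=z$ gives $\Delta_j=S_j'S_{j-1}-S_jS_{j-1}'$. Hence the critical points of $h_j$ are exactly the roots of $\Delta_j$. We state the next lemma for $(m,k)$; it applies equally to $(n,l)$.

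\begin{lemma}\label{lem:crit}
Let $z_0$ be a critical point of $h_m$, let $c=h_m(z_0)$, and evaluate $p$ and $q$ at $z_0$. Then

a) $z_0$ is an algebraic integer, and $p^2-q^2=k$;

b) $pq\ne0$, and the imaginary parts of $c$ and $kz_0$ are nonzero and have the same sign;

c) $\Delta_m'(z_0)\ne0$.
\end{lemma}

\begin{proof}
By \eqref{eq:K}, $z_0$ is a root of $S_0^2+\dots+S_{d_m-1}^2$, which is monic, has integer coefficients, and is positive on $\BR$. So $z_0$ is a non-real algebraic integer, and Lemma~\ref{lem:cheb}(c) gives the rest of (a). Part (b) follows from Lemma~\ref{lem:cheb}(b) at $(z_0,\overline{z_0})$, which reads
\[ \im(p\overline q)=\sgn(k)\,\im(z_0)\sum_{i=0}^{d_m-1}|S_i(z_0)|^2. \]
For (c), since $p'q-pq'=0$ at $z_0$, we have $(p',q')=\mu(p,q)$ there for some $\mu\in\BC$. Differentiating Lemma~\ref{lem:cheb}(a) gives $2\mu=pq$. Differentiating Lemma~\ref{lem:cheb}(c) then gives $(z_0^2-4)\Delta_m'(z_0)=2\mu k=kpq\ne0$.
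\end{proof}

The key step is that a critical value determines both the map and the critical point.

\begin{proposition}\label{prop:key}
Let $t_0$ and $z_0$ be critical points of $h_n$ and $h_m$ respectively. If $h_n(t_0)=h_m(z_0)$, then $k=l$ and $t_0=z_0$.
\end{proposition}

\begin{proof}
Let $c$ be the common value. Put $P=S_n(t_0)$ and $Q=S_{n-1}(t_0)$, and evaluate $p,q$ at $z_0$. Then $(P,Q)=\lambda(p,q)$ for some $\lambda\in\BC$, and $l=P^2-Q^2=\lambda^2k$ by Lemma~\ref{lem:crit}(a). Applying Lemma~\ref{lem:cheb}(a) first to $(p,q)$ and then to $(P,Q)$, we obtain
\begin{equation}\label{eq:key}
\frac lk=\lambda^2=P^2-z_0PQ+Q^2=1+(t_0-z_0)PQ.
\end{equation}
The right side is an algebraic integer, so $k$ divides $l$. By symmetry $l$ divides $k$, and so $l=\pm k$.

If $l=-k$, then \eqref{eq:key} gives $l(t_0-z_0)=-2(P^2-Q^2)/(PQ)$, that is,
\[ lt_0+kz_0+2c+(-2/c)=0. \]
By Lemma~\ref{lem:crit}(b), the four terms have nonzero imaginary parts of the same sign, a contradiction. Hence $l=k$. Since $PQ\ne0$, \eqref{eq:key} now gives $t_0=z_0$.
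\end{proof}

When $k=l$, Lemma~\ref{lem:cheb}(b) says that $F=(t-z)K_n(t,z)$. If $|l|=3$, then $K_n=\pm1$ and $C(l,l)$ is the line $t=z$. If $|l|>3$, then $C_1(l,l)$ is the curve $K_n=0$. It does not contain that line, since $\Delta_n\neq0$.

\begin{proposition}\label{prop:smooth}
If $k\ne l$, then $\overline C(k,l)$ is smooth and irreducible of bidegree $(d_n,d_m)$. If $|l|>3$, then $\overline C_1(l,l)$ is smooth and irreducible of bidegree $(d_n-1,d_n-1)$.
\end{proposition}

\begin{proof}
For any $k$ and $l$, pull back the diagonal of $\BP^1\times\BP^1$ by $h_n\times h_m$. The result is a divisor of bidegree $(d_n,d_m)$ with affine equation $F=0$. It contains no horizontal or vertical line, because $h_n$ and $h_m$ are nonconstant. It is therefore $\overline C(k,l)$. Locally it has the equation $\phi(h_n(t))-\phi(h_m(z))=0$, where $\phi$ is a local coordinate on the target $\BP^1$. So a point $(t_0,z_0)$ on it is singular exactly when $t_0$ is critical for $h_n$ and $z_0$ is critical for $h_m$. If $k\ne l$, there is no such point by Proposition~\ref{prop:key}.

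Let $k=l$ and $|l|>3$. Subtracting the diagonal leaves $\overline C_1(l,l)$, of bidegree $(d_n-1,d_n-1)$. A singular point of this curve is also singular on $\overline C(l,l)$. By Proposition~\ref{prop:key} it has the form $(z_0,z_0)$ with $z_0$ a root of $\Delta_n$. But $K_n$ is symmetric, so $\partial_tK_n(z_0,z_0)=\frac12\Delta_n'(z_0)$, which is nonzero by Lemma~\ref{lem:crit}(c). Thus $\overline C_1(l,l)$ is smooth.

In either case, two distinct components would have bidegrees $(\alpha,\beta)$ and $(\alpha',\beta')$ with all entries positive. Their intersection number $\alpha\beta'+\alpha'\beta$ would be positive, so they would meet, contradicting smoothness.
\end{proof}

For $|l|>3$, let $X_1(l,l)$ be the component of $V(l,l)$ that corresponds to $C_1(l,l)\times\BC$ under Proposition~\ref{prop:bir}. The function $K_n(t,z)$ vanishes on it.

\begin{lemma}\label{lem:canonical}
No character of a discrete faithful representation lies on $X_1(l,l)$.
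\end{lemma}

\begin{proof}
Here $m=n$. Substituting $b=g^{-1}a$ in \eqref{eq:w} and \eqref{eq:pres} gives
\[ \pi_1(l,l)=\la a,g,w\mid w=g^{n}ag^{-n-1}a,\ \ g^{-1}=w^{-n}a^{-1}w^{n+1}a^{-1}\ra. \]
The substitution $(a,g,w)\mapsto(a^{-1},w^{-1},g^{-1})$ interchanges the two relations, so it defines an automorphism $\tau$. The element $\tau(b)=wa^{-1}=g^{n+1}bg^{-n-1}$ is conjugate to $b$.

Let $\chi=(x,y,z)$ be the character of a discrete faithful representation, so that $x,y\in\{\pm2\}$. The three characters $\chi$, $\overline\chi$ and $\chi\circ\tau$ take the same nonzero values on $a$ and on $b$. Hence $\varepsilon$ is trivial in \eqref{eq:mostow}. Evaluating \eqref{eq:mostow} at $g$ shows that $t=z$ or $t=\overline z$.

Suppose that $\chi\in X_1(l,l)$, so that $K_n(t,z)=0$. By \eqref{eq:K} we have $|K_n(\overline z,z)|\ge1$. Therefore $t=z$, and $z$ is a critical point of $h_n$. By Lemma~\ref{lem:crit}, $p^2-q^2=k$, and neither $z$ nor $p/q$ is real. Write $xy=4e$ with $e=\pm1$. Subtracting $2e=2e(p^2-zpq+q^2)$ from \eqref{eq:t2} gives
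\[ t-2e=(2e-z)(p-eq)^2 \]
(compare \cite[\S5]{Tr}). As $t=z\ne2e$, we get $(p-eq)^2=-1$, and so
\[ \frac{p+eq}{p-eq}=\frac{p^2-q^2}{(p-eq)^2}=-k. \]
This makes $p/q$ real, a contradiction.
\end{proof}

We can now assemble the main theorem.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Theorem~\ref{thm:natural} and Proposition~\ref{prop:bir}, $X_{irr}(k,l)=V(k,l)$ is birational to $C(k,l)\times\BC$, component by component. The assertions about the curves follow from Proposition~\ref{prop:smooth} and the paragraph before it, together with the fact that $\overline C_0(l,l)$ is the diagonal. Discrete faithful characters are irreducible, so every canonical component is a component of $X_{irr}(k,l)$. In cases (a) and (b) there is only one such component. In case (c) there are two, and Lemma~\ref{lem:canonical} excludes $X_1(l,l)$. The canonical component is therefore the one birational to $C_0(l,l)\times\BC$.
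\end{proof}

\section{Further Invariants}\label{sec:inv}

For completeness we recall how \cite[Theorems 1.3 and 1.4]{PT} follow; nothing in this section is new. The degree of irrationality of an irreducible surface is the least degree of a dominant rational map from it to $\BC^2$. Recall that $d_m=\lfloor|k|/2\rfloor$ and $d_n=\lfloor|l|/2\rfloor$.

\begin{corollary}
If $k\ne l$, then $C(k,l)$ has genus $(d_m-1)(d_n-1)$, and $X_0(k,l)$ has degree of irrationality $\min\{d_m,d_n\}$. For the line $t=z$ and $X_0(l,l)$ these numbers are $0$ and $1$. For $C_1(l,l)$ and $X_1(l,l)$, where $|l|>3$, they are $(d_n-2)^2$ and $d_n-1$.
\end{corollary}

\begin{proof}
A smooth curve $C\subset\BP^1\times\BP^1$ of bidegree $(\alpha,\beta)$ with $\alpha,\beta>0$ has genus $(\alpha-1)(\beta-1)$ by adjunction, and gonality $\min\{\alpha,\beta\}$ by \cite[Lemma 9.1]{PR}. The degree of irrationality of $C\times\BC$ is the gonality of $C$ (see the references in \cite[\S6]{PT}). Now apply Theorem~\ref{thm:main} and the bidegrees in Proposition~\ref{prop:smooth}.
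\end{proof}

\end{document}
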